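\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{Conjecture}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cst}[1]{{\llbracket #1 \rrbracket}}
\newcommand{\eulerian}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\begin{document}

\title{Constant Terms and the Eulerian Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Subject to a conjecture arising from a problem of Sturmfels, Erman,
  Smith, and V\'arilly-Alvarado show that the constant terms of the
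  first few powers of a generic Laurent polynomial generate an ideal
  whose degree is an Eulerian number.  We give a short proof that uses
  no toric geometry, intersection theory, or volumes of polytopes.  The
  degree is read off from the rank of a module spanned by monomials,
  and sorting these monomials produces the Eulerian recurrence.
\end{abstract}

\maketitle

\section{Background and Statement of Theorem}
\label{s:intro}

\noindent
Duistermaat and van der Kallen~\cite{DvdK} prove that, if a complex
Laurent polynomial involves both negative and positive powers of $z$,
then the constant terms of its positive powers cannot all vanish.
Sturmfels~\cite[\S\S2.5--2.6]{Sturmfels} asks how long they can keep
vanishing, and for how many Laurent polynomials.  To make this precise,
fix positive integers $m$ and $n$, set $N := m+n$, and let
\begin{equation}
  \tag{$\spadesuit$}
  \label{e:monic}
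  f := z^{-m} + \sum_{-m < j < n} x_j \, z^{j} + z^{n} \, ,
\end{equation}
a Laurent polynomial with coefficients in $A := \CC[x_{-m+1}, \dotsc,
x_{n-1}]$.  Double brackets will denote the coefficient of $z^0$.
Erman, Smith, and V\'arilly-Alvarado~\cite{ESV} formulate the expected
answer to the first question, which we state in terms of zeros.

\begin{conjecture}
  \label{c:bound}
  For all positive integers $m$ and $n$, the polynomials $\cst{f^1},
  \dotsc, \cst{f^{m+n}}$ have no common zero in $\CC^{m+n-1}$.
\end{conjecture}

The second question concerns the ideal $I_{m,n} := \langle \cst{f^1},
\dotsc, \cst{f^{N-1}} \rangle$ in $A$, and is settled by the main
result of \cite{ESV}.  Write $E(m,n) := \eulerian{m+n-1}{m-1}$ for the
Eulerian number counting the permutations of $m+n-1$ letters that have
$m-1$ ascents.

\begin{theorem}[Erman--Smith--V\'arilly-Alvarado]
  \label{t:main}
  Assume Conjecture~\ref{c:bound}.  For all positive integers $m$ and
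  $n$, we have $\dim_\CC A/I_{m,n} = E(m,n)$.
\end{theorem}

The purpose of this note is to prove Theorem~\ref{t:main} more simply.
The original argument constructs a singular toric compactification,
finds a basis for its Chow ring by shelling the fan, and evaluates an
intersection number with Worpitzky's identity.  Liu~\cite{Liu} gives a
second approach: he passes to the roots of $f$, and combines Bernstein's
theorem with the formula for the volume of a hypersimplex.  This
computes the expected number of solutions, meaning the number for a
generic system with the same Newton polytopes.  To reach the degree of
$I_{m,n}$ along that route, one must also show that this particular
system attains Bernstein's bound.

Our proof treats $I_{m,n}$ itself.  It needs the Nullstellensatz, the
graded Nakayama lemma, and two textbook facts about the rank of a
module.  About Eulerian numbers, it needs only their basic recurrence
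\cite[\S6.2]{GKP}: we have $E(1,1) = 1$, we have $E(N,0) = E(0,N) = 0$
for $N \geq 2$, and
\begin{equation}
  \tag{$\clubsuit$}
  \label{e:euler}
  E(m,n) = n \, E(m-1,n) + m \, E(m,n-1)
  \qquad \text{for $m, n \geq 1$ and $m+n \geq 3$.}
\end{equation}
The coefficients $n$ and $m$ will appear as the exponents of the
monomial $x_{-m}^{n} \, x_{n}^{m}$.

Several of the ideas are borrowed.  The homogenization, and the use of
the conjecture to exclude degenerate solutions, come from \cite{ESV}.
Deducing finiteness from the Nullstellensatz and then reading a degree
from a Hilbert series is Hilbert's method in invariant
theory~\cite{Hilbert}; Kouchnirenko~\cite{Kouchnirenko} argues in a
related way for Newton polytopes.  The monomials counted in
Lemma~\ref{l:count} correspond to partitions in a rectangle, and Stanley
and Zanello~\cite[Theorem~2.4]{SZ} have shown, by other means, that
Eulerian numbers govern their growth.  We do not use their result.

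The whole proof is in \S\ref{s:proof}.  In \S\ref{s:generic}, the same
count answers a question from \cite{ESV}, and \S\ref{s:open} records
what is left open.

\section{Module Reinterpretation}
\label{s:proof}

\noindent
We show that a single module has rank equal to both $N \cdot E(m,n)$ and
$N \cdot \dim_\CC A/I_{m,n}$.  Its finite generation comes from
\S\ref{s:homog}, its Hilbert series from \S\ref{s:count}, and the
comparison is made in \S\ref{s:rank}.

\subsection{Homogenization}
\label{s:homog}

Let $S := \CC[x_{-m}, \dotsc, x_n]$ and $F := \sum_{j=-m}^{n} x_j \,
z^j$.  Give the variable $x_j$ degree $1$ and \emph{weight} $j$, and let
$S_w$ be the span of the monomials of weight $w$.  The polynomials
\[
  c_k := \cst{F^k} \qquad \text{and} \qquad u := x_{-m}^{n} \, x_{n}^{m}
\]
have weight zero, and are homogeneous of degrees $k$ and $N$
respectively.  Consider the $S$-ideal $K := \langle c_1, \dotsc,
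c_{N-1}, u \rangle$.  The next lemma is our only use of the conjecture.

\begin{lemma}
  \label{l:finite}
  Assume Conjecture~\ref{c:bound}.  For each $w \in \ZZ$, all but
  finitely many monomials of weight $w$ belong to $K$.
\end{lemma}

\begin{proof}
  View a zero of $K$ as a complex Laurent polynomial $p$, and suppose
  that $p$ has lowest exponent $-m' < 0$ and highest exponent $n' > 0$.
  Since $u$ vanishes at $p$, we have $m'+n' \leq N-1$, so $\cst{p^k} =
  0$ for $1 \leq k \leq m'+n'$.  For suitable $\lambda, \xi \in \CC^*$,
  both extreme coefficients of $\lambda \, p(\xi z)$ equal $1$.  This
  rescaling multiplies $\cst{p^k}$ by $\lambda^k$, so we contradict the
  conjecture for the pair $(m',n')$.

  Thus $x_i x_j$ vanishes at every zero of $K$ whenever $i < 0 < j$, and
  the Nullstellensatz gives an $r$ such that $(x_i x_j)^r \in K$ for all
  such $i$ and $j$.  Moreover, $x_0 = c_1 \in K$.  A monomial outside
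  $K$ therefore omits $x_0$, and has all exponents less than $r$ either
  on the variables of negative weight or on those of positive weight.
  In both cases, fixing the weight bounds the remaining exponents.
\end{proof}

\subsection{Monomial Count}
\label{s:count}

In this subsection, $m$ or $n$ may be zero.  Let $H^w_{m,n}(q)$ be the
sum of $q^{\deg \mu}$ over all monomials $\mu$ of weight $w$ in $x_{-m},
\dotsc, x_n$, and set
\[
  h^w_{m,n}(q) := (1-q)(1-q^2) \dotsb (1-q^{m+n}) \, H^w_{m,n}(q) \, .
\]

\begin{lemma}
  \label{l:count}
  If $m+n \geq 2$ and $w \in \ZZ$, then $h^w_{m,n}$ is a polynomial and
  $h^w_{m,n}(1) = E(m,n)$.
\end{lemma}

\begin{proof}
  If $m$ or $n$ is zero, then only finitely many monomials of weight $w$
  omit $x_0$.  Hence $(1-q) H^w_{m,n}$ is a polynomial, and the factor
  $1-q^2$ gives $h^w_{m,n}(1) = 0$.  If $m = n = 1$, then the monomials
  of weight $w$ are $x_{\pm 1}^{|w|} \, x_0^a \, (x_{-1} x_1)^b$ with
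  $a, b \geq 0$, where $\pm$ is the sign of $w$, so $h^w_{1,1} =
  q^{|w|}$.

  In the remaining cases, we induct on $N = m+n$.  Because $u$ has
  weight zero and degree $N$, the series $(1-q^N) H^w_{m,n}$ counts the
  monomials of weight $w$ that are not divisible by $u = x_{-m}^n \,
  x_n^m$.  A monomial is not divisible by $u$ if and only if it has one
  of two mutually exclusive forms:
  \begin{itemize}
  \item $x_{-m}^a \, \mu$, where $0 \leq a < n$ and the monomial $\mu$
    omits $x_{-m}$;
  \item $x_{-m}^n \, x_n^b \, \mu$, where $0 \leq b < m$ and the
    monomial $\mu$ omits $x_n$.
  \end{itemize}
  Counting each form and multiplying by $(1-q) \dotsb (1-q^{N-1})$, we
  get
  \begin{equation}
    \tag{$\heartsuit$}
    \label{e:rec}
    h^w_{m,n} = \sum_{a=0}^{n-1} q^{a} \, h^{w+am}_{m-1,n}
    + \sum_{b=0}^{m-1} q^{n+b} \, h^{w+(m-b)n}_{m,n-1} \, .
  \end{equation}
  By induction, the right side is a polynomial whose value at $q = 1$ is
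  $n \, E(m-1,n) + m \, E(m,n-1)$.  This is $E(m,n)$ by \eqref{e:euler}.
\end{proof}

\subsection{Rank}
\label{s:rank}

Let $P := \CC[y_1, \dotsc, y_N]$, graded by $\deg y_k = k$.  The two
facts about rank that we need are the following.
\begin{enumerate}
\item[(a)] If $M$ is a finitely generated graded $P$-module, then its
  rank is the value at $q = 1$ of the Laurent polynomial $(1-q) \dotsb
  (1-q^N) \sum_k (\dim_\CC M_k) \, q^k$.  Indeed, both numbers are the
  alternating sum of the ranks in a finite graded free resolution of
  $M$.
\item[(b)] If $Q \to B$ is a finite homomorphism between the coordinate
  rings of smooth irreducible complex affine varieties of the same
  dimension, then $B$ is flat over $Q$; see
  \cite[Theorem~23.1]{Matsumura}.  Hence $B$ is locally free, and
  $\dim_\CC B/\mathfrak{m}B$ equals the rank of $B$ for every maximal
  ideal $\mathfrak{m}$ of $Q$.
\end{enumerate}

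\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $y_1, \dotsc, y_N$ act on $S$ as multiplication by $c_1, \dotsc,
  c_{N-1}, u$.  These elements have weight zero, so
  \[
    V := S_0 \oplus S_1 \oplus \dotsb \oplus S_{N-1}
  \]
  is a $P$-module, graded by degree, and $\langle y_1, \dotsc, y_N
  \rangle V = K \cap V$.  Lemma~\ref{l:finite} shows that $V/(K \cap V)$
  has finite dimension, so $V$ is finitely generated by the graded
  Nakayama lemma.  By (a) and Lemma~\ref{l:count}, its rank is
  $\sum_{w=0}^{N-1} h^w_{m,n}(1) = N \cdot E(m,n)$.

  Next, set $B := A[t,t^{-1}]$.  The substitution $F \mapsto t f$
  defines a ring homomorphism
  \[
    \pi \colon S[u^{-1}] = A[x_{-m}^{\pm 1}, x_n^{\pm 1}] \to B \, ,
  \]
  which sends $x_{-m}$ and $x_n$ to $t$, and every other $x_j$ to $t
  x_j$.  For a monomial $\mu \in A$ and $k \in \ZZ$, the monomials that
  $\pi$ sends to $\mu \, t^k$ are the $\mu \, x_{-m}^a \, x_n^b$ with
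  $a, b \in \ZZ$ and $a + b = k - \deg \mu$.  Replacing $(a,b)$ by
  $(a-1,b+1)$ raises the weight by $N$, so exactly one of them has its
  weight in $\{0, \dotsc, N-1\}$.  Since the monomials of $S[u^{-1}]$
  with these weights form a basis of $V[u^{-1}]$, the map $\pi$
  restricts to an isomorphism $V[u^{-1}] \to B$ of modules over $Q :=
  P[y_N^{-1}]$.  Here $Q$ acts on $B$ through the homomorphism
  \[
    y_k \mapsto \pi(c_k) = t^k \cst{f^k} \quad \text{for $k < N$,}
    \qquad y_N \mapsto \pi(u) = t^N \, .
  \]
  Consequently, $B$ is a finite $Q$-algebra of rank $N \cdot E(m,n)$.

  Both $Q$ and $B$ are coordinate rings of $\CC^{N-1} \times \CC^*$, so
  (b) applies.  Taking $\mathfrak{m} = \langle y_1, \dotsc, y_{N-1}, y_N
  - 1 \rangle$ gives
  \[
    N \cdot E(m,n) = \dim_\CC B/\mathfrak{m}B
    = \dim_\CC \frac{(A/I_{m,n})[t]}{\langle t^N - 1 \rangle}
    = N \cdot \dim_\CC A/I_{m,n} \, . \qedhere
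  \]
\end{proof}

\section{Generic Parameters}
\label{s:generic}

\noindent
This section is not needed for Theorem~\ref{t:main} and does not assume
the conjecture.  The second question in \cite[\S4.2]{ESV} asks whether
the weight-zero part of $S$, modulo $N$ generic equations, has dimension
$E(m,n)$.  Lemma~\ref{l:count} shows that it does.

\begin{proposition}
  \label{p:generic}
  For $1 \leq k \leq N$, let $g_k \in S_0$ be a generic form of degree
  $k$.  The weight-zero part of $S/\langle g_1, \dotsc, g_N \rangle$ has
  Hilbert series $h^0_{m,n}(q)$, and hence has dimension $E(m,n)$.
\end{proposition}

\begin{proof}
  The space in question is $T := S_0/(g_1 S_0 + \dotsb + g_N S_0)$.  We
  first check that it has finite dimension.  Consider the special choice
  $g_1 = x_0$ and $g_k = \sum x_{-i}^j \, x_j^i$ for $k \geq 2$, summed
  over $1 \leq i \leq m$ and $1 \leq j \leq n$ with $i+j = k$.  At a
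  Laurent polynomial with extreme exponents $-m' < 0 < n'$, exactly one
  term of $g_{m'+n'}$ is nonzero.  The second paragraph in the proof of
  Lemma~\ref{l:finite} then shows that $\dim_\CC T < \infty$ for this
  choice.  If the algebra $S_0$ is generated in degrees at most $d$,
  then $\dim_\CC T < \infty$ exactly when $T$ vanishes in $d$
  consecutive positive degrees.  This is an open condition on the $g_k$,
  so it holds generically.

  Now $S_0$ is the ring of invariants of a torus acting linearly on a
  polynomial ring, and Hochster~\cite{Hochster} proves that such rings
  are Cohen--Macaulay.  It has Krull dimension $N$ because, by
  Lemma~\ref{l:count}, its Hilbert series $H^0_{m,n}$ has a pole of
  order $N$ at $q = 1$.  Thus $g_1, \dotsc, g_N$ is a homogeneous system
  of parameters for $S_0$, and therefore a regular sequence.  It follows
  that $T$ has Hilbert series $(1-q) \dotsb (1-q^N) \, H^0_{m,n} =
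  h^0_{m,n}$.
\end{proof}

For example, \eqref{e:rec} gives $h^0_{2,2} = 1 + q^2 + q^3 + q^5$, in
agreement with $E(2,2) = 4$.

\section{Remaining Questions}
\label{s:open}

\subsection{The conjecture}

We have not proved Conjecture~\ref{c:bound}.  For a given pair $(m,n)$,
our argument needs it only for the pairs $(m',n') \neq (m,n)$ with $m'
\leq m$ and $n' \leq n$.  Is the ideal $I_{m,n}$ always radical?  If so,
then Theorem~\ref{t:main} would count distinct Laurent polynomials of
the form \eqref{e:monic}.

\subsection{Permutation statistics}

By Proposition~\ref{p:generic}, the coefficients of $h^0_{m,n}$ are
nonnegative, although individual terms of \eqref{e:rec} can have
negative coefficients.  Is $h^0_{m,n}$ the generating function of a
natural statistic on the permutations of $m+n-1$ letters with $m-1$
ascents?

\end{document}
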